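\documentclass{elsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\IM}{\mathrm{Im}\,}
\begin{document}
\begin{frontmatter}

\title{Stopping law and range of polarons in periodic and disordered DNA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We determine how far a kicked polaron travels in the helical DNA
model of Hennig, Archilla and Agarwal. For broad polarons and a soft twist mode
we prove that low-energy solutions of the full lattice equations keep their
shape and obey a Newton equation with a random force and a memory term. For weak
twist coupling the memory term reduces to an explicit stopping power. The
polaron leaves a wake of twist oscillations, and its one-way motion ends when
its kinetic energy has fallen to the height of the largest barriers on its path.
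This gives asymptotically exact formulas for the range and for the critical
disorder as a function of the length of the molecule, with diagonal and
structural disorder treated together. We also bound the displacement of the
polaron for all times.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The stacked base pairs of DNA offer a one-dimensional route for a charge. The
distance over which this route can be used matters for the repair of damage in
the cell and for molecular electronics. Measurements disagree widely, and DNA
has been reported to be a conductor \cite{Fink}, a semiconductor \cite{Porath}
and an insulator \cite{Pablo}. One proposed carrier is the polaron, a charge
bound to the deformation that it creates \cite{Holstein}.

Hennig, Archilla and Agarwal \cite{HAA} coupled a tight-binding charge to the
radial and twist vibrations of the double helix. In their simulations a kicked
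polaron moves at an almost constant velocity if the diagonal disorder is below a
critical value, and stays near its starting point otherwise. Structural disorder
only slows it down. Related numerical studies treat twist kicks and base-pair
inhomogeneities \cite{Palmero1,Palmero2}. Simulations cover a finite time, so
they leave open whether the motion lasts, where it ends, and what determines the
critical disorder.

That a polaron is braked by emitting dispersionless phonons is an idea of
Davydov and Enol'skii; see \cite{LK}. Lakhno \cite{Lakhno} used it to estimate
path lengths in a homogeneous nucleotide chain, without error bounds. Friction
by Cherenkov emission has been proved for a classical particle coupled to a
field \cite{BDB,FGS,FG}. For a self-trapped charge the shape of the moving
object must be controlled as well, and the corresponding problem for the
Landau--Pekar equations is stated as open in \cite{FRS}. Rigorous work on
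solitons in external potentials gives conservative Newton equations
\cite{FGJS,HZ,BM}. On an ordered lattice, Bernier and Faou \cite{BF} proved that
broad solitons of the discrete nonlinear Schr\"odinger equation move uniformly
for polynomially long times. Garnier \cite{Garnier} studied the decay of
solitons of the integrable continuum equation by scattering in a random medium.
We know of no rigorous determination of the distance at which a polaron is
stopped in a disordered lattice.

The aim of this work is to find that distance for the model of \cite{HAA}. We
start from the full lattice equations and make no collective-coordinate or
adiabatic approximation. The results are asymptotic: the polaron is broad, the
twist mode is soft, and the kick energy is small compared with the binding
energy. The main result is Theorem~\ref{thm:range}, which in the original units
is the range formula (\ref{eq:range}). Its proof rests on a balance law for a
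lattice momentum. The error in this law is controlled by energy conservation
alone, so it does not grow while the polaron loses a finite fraction of its
kinetic energy.

The paper is organized as follows. Section~\ref{sec:model} describes the model
and the parameter regime. Section~\ref{sec:states} treats the localized states
and defines the position of the polaron. Section~\ref{sec:moving} states the
transport results for ordered and disordered chains. Section~\ref{sec:wake}
proves them by an analysis of the momentum and the twist wake. We end with a
summary.

\section{Model Hamiltonian for broad polarons in DNA}\label{sec:model}

Let $c_n$ be the electronic amplitude, $r_n$ the radial displacement and
$\theta_n$ the twist between the base pairs $n-1$ and $n$. In the dimensionless
units of \cite{HAA} the Hamiltonian is
\begin{align}
H={}&\sum_n\Big[(E^0_n+kr_n)|c_n|^2-(1-D_n-\alpha d_n)J_n\Big]\nonumber\\
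&+\frac12\sum_n(\dot r_n^2+r_n^2)
+\frac1{2V}\sum_n(\dot\theta_n^2+\Omega^2\theta_n^2),
\end{align}
where $J_n=2\RE(\bar c_nc_{n-1})$ and $d_n=a(r_n+r_{n-1})+b\theta_n$. The
constants $a=(R_0/l_0)(1-\cos\theta_0)$, $b=(R_0^2/l_0)\sin\theta_0$ and $V$
describe the helix and are fixed. The couplings $k$ and $\alpha$ are positive.
The equations of motion are
\begin{align}
i\tau\dot c_n={}&(E^0_n+kr_n)c_n-(1-D_{n+1}-\alpha d_{n+1})c_{n+1}\nonumber\\
&-(1-D_n-\alpha d_n)c_{n-1},\label{eq:c}\\
\ddot r_n={}&-r_n-k|c_n|^2-\alpha a(J_n+J_{n+1}),\\
\ddot\theta_n={}&-\Omega^2\theta_n-\alpha VbJ_n .\label{eq:theta}
\end{align}
We take $\sum|c_n|^2=1$. Solutions in $\ell^2(\mathbb Z)$ are global, because
this norm is conserved and the oscillators are linear with bounded forcing.

Diagonal disorder enters through $E_n^0$. Static irregularities of the angles
and radii change the transfer integrals by
$D_n=\xi^\theta_n+\xi^r_n+\xi^r_{n-1}$. We assume that the triples
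$(E^0_n,\xi^\theta_n,\xi^r_n)$ are independent, identically distributed and
centered. Only the combination
\begin{equation}
W_n=E^0_n+2\xi^\theta_n+4\xi^r_n\label{eq:W}
\end{equation}
will matter. We denote its standard deviation by $\Delta W$ and assume that each
entry of the triple is bounded by a fixed multiple of $\Delta W$.

The polaron extends over about $1/h$ sites, where $h=k^2/4$. Put $x_n=nh$ and
\begin{equation}
c_n=\sqrt h\,e^{2it/\tau}\psi_n,\qquad kr_n=h^2q_n,\qquad
2\alpha b\,\theta_n=h^2z_n .
\end{equation}
For sequences we write $w^\pm_n=w_{n\pm1}$ and
\[
\nabla w=\frac{w-w^-}{h},\qquad\nabla_0w=\frac{w^+-w^-}{2h},\qquad
\Delta_hw=\frac{w^+-2w+w^-}{h^2}.
\]
The scalar product is $\ip{w}{w'}=h\sum\bar w_nw'_n$, with norm $\|\cdot\|$, and
$\|w\|_1^2=\|w\|^2+\|\nabla w\|^2$. We shall use
\[
\|w\|_\infty\le\|w\|_1,\qquad\|w\|_\infty\le h^{-1/2}\|w\|,\qquad
\|\nabla_0w\|\le\|\nabla w\|\le2\|w\|/h .
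\]
With $j=\RE(\bar\psi\psi^-)$, Eqs.~(\ref{eq:c})--(\ref{eq:theta}) become
\begin{align}
i\delta\dot\psi&=(-\Delta_h+q+B)\psi,\label{eq:psi}\\
\ddot q+q&=-4|\psi|^2-4\beta(j+j^+),\label{eq:q}\\
\ddot z+\Omega^2z&=-\Omega^2\gamma j,\label{eq:z}
\end{align}
where $\|\psi\|=1$ and
\begin{gather*}
B\psi=e\psi+\tfrac12(g\psi^-+g^+\psi^+),\qquad e=\frac{E^0}{h^2},\qquad
g=\frac{2D}{h^2}+z+\beta(q+q^-),\\
\delta=\frac{\tau}{h^2},\qquad\beta=\frac{\alpha a}{\sqrt h},\qquad
\gamma=\frac{4\alpha^2b^2V}{\Omega^2h}.
\end{gather*}

The regime is described by four quantities,
\begin{equation}
M=\frac{\delta^2}{2}+\frac{16}{15},\qquad\kappa=\Omega\sqrt M,\qquad
\mu=\frac{\gamma}{\kappa^2},\qquad\eps=\frac{\kappa}{h}+\frac{h^2}{\kappa}.
\end{equation}
Here $M$ is the polaron mass, and $\kappa^2$ is the order of the kinetic energy
of a polaron that crosses its own width in one twist period. The number $\mu$
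measures the twist coupling on this energy scale, and $\eps$ is the error of our
description. Throughout, $0<\mu\le1$ and $\eps$ is sufficiently small. Then
\begin{equation}
\kappa\le\eps h,\qquad h^2\le\eps\kappa,\qquad4h\le\eps^2,\qquad
\beta\le C\sqrt\mu\,\kappa^2.\label{eq:small}
\end{equation}
For example, $\eps=O(\sqrt h)$ if $\tau\le h^2$ and $\Omega=h^{3/2}$, and also
if $\tau$ is fixed and $\Omega=h^{7/2}$. The constants $c,C>0$ and those implied
by $O(\cdot)$ never depend on $k,\alpha,\tau,\Omega$ or on time.

\section{Localized polaron states}\label{sec:states}

The profile of a broad polaron is $\varphi(x)=2^{-1/2}\,\mathrm{sech}\,x$, which
solves $-\varphi''+\varphi=4\varphi^3$. Its density $f=\varphi^2$ satisfies
\begin{equation}
\int f=1,\qquad\int f^2=\frac13,\qquad\int f'^2=\frac4{15},\qquad
\hat f(\nu)=\frac{\pi\nu/2}{\sinh(\pi\nu/2)},
\end{equation}
with $\hat f(\nu)=\int e^{-i\nu x}f(x)\,dx$. For a function on the line, a
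subscript denotes the sampled translate, as in $f_y=(f(x_n-y))_n$. By Poisson
summation, $h$ times the sum of a sampled Schwartz function equals its integral
up to $O(h^\infty)$, uniformly in $y$.

Let $\mathcal E(\psi)=\|\nabla\psi\|^2-2\|\,|\psi|^2\|^2$ and
$Z=z+\gamma j+i\dot z/\Omega$. Completing squares gives
\begin{equation}
\frac{H+2}{h^2}-\mathcal E(\varphi_0)
=H_{pol}+H_{tw}+H_{dis}+\beta\ip{q+q^-}{j}-\frac\gamma2\|j\|^2,\label{eq:energy}
\end{equation}
where
\begin{gather*}
H_{pol}=\mathcal E(\psi)-\mathcal E(\varphi_0)
+\tfrac18\big\|q+4|\psi|^2\big\|^2+\tfrac18\|\dot q\|^2,\\
H_{tw}=\frac{\|Z\|^2}{2\gamma},\qquad
H_{dis}=\ip{e}{|\psi|^2}+\frac2{h^2}\ip{D}{j}.
\end{gather*}
The distance from the family of polaron profiles is
\[
\varrho=\inf_{\vartheta,y}\big(\|\psi-e^{i\vartheta}\varphi_y\|_1+\|q+4f_y\|\big).
\]

\begin{lem}\label{lem:coercive}
If $\|\psi\|=1$ and $\inf_{\vartheta,y}\|\psi-e^{i\vartheta}\varphi_y\|\le c$,
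then $\varrho^2+\|\dot q\|^2\le C(H_{pol}+Ch^4)$.
\end{lem}

\begin{pf}
Choose $\vartheta,y$ attaining the infimum in the hypothesis, and write
$\psi=e^{i\vartheta}(\varphi_y+w)$ with $w=w_1+iw_2$. Minimality and
normalization give
\[
\ip{\varphi'_y}{w_1}=\ip{\varphi_y}{w_2}=0,\qquad
2\ip{\varphi_y}{w_1}=-\|w\|^2+O(h^\infty).
\]
Expand $\mathcal E+\|\cdot\|^2$ about $\varphi_y$. Since
$\|-\Delta_h\varphi_y+\varphi_y-4\varphi_y^3\|\le Ch^2$ and
$\|w\|_\infty\le\|w\|_1$, we obtain
\begin{align*}
\mathcal E(\psi)-\mathcal E(\varphi_0)={}&\ip{w_1}{L_+w_1}+\ip{w_2}{L_-w_2}\\
&+O\big(h^2\|w\|+\|w\|\,\|w\|_1^2+h^4\big),
\end{align*}
with $L_+=-\Delta_h+1-12f_y$ and $L_-=-\Delta_h+1-4f_y$.

For the corresponding operators on the line, Weinstein's estimates
\cite{Weinstein} state that
\begin{align*}
(w,L_+w)&\ge c\|w\|_{H^1}^2-C(w,\varphi)^2-C(w,\varphi')^2,\\
(w,L_-w)&\ge c\|w\|_{H^1}^2-C(w,\varphi)^2
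\end{align*}
for real $w\in H^1(\mathbb R)$. Apply them, translated by $y$, to the piecewise
linear interpolants of $w_1$ and $w_2$. The gradient terms equal their lattice
versions, and the other terms differ from theirs by $O(h\|w\|_1^2)$. Hence
$\mathcal E(\psi)-\mathcal E(\varphi_0)\ge c\|w\|_1^2-Ch^4$. Finally,
$\|q+4f_y\|\le\|q+4|\psi|^2\|+C\|w\|_1$.\qed
\end{pf}

We call the set $\varrho<h$ the tube. In it we define the position of the
polaron as a mass-weighted combination of an electronic and a vibrational
position. The two separate notions are used in \cite{FRS}. Let
$\chi(x)=h^{-1}\tanh(hx)$ and
\begin{equation}
G(x)=\frac{\delta^2}{2}\ip{\chi_x}{|\psi|^2}+\ip{q}{f'_x}.
\end{equation}
Let $y$ attain the infimum in $\varrho$. Parity and the bounds
$|\chi(x)|\le\min(|x|,1/h)$ and $|1-\chi'(x)|\le h^2x^2$ give, for $|x-y|\le1$,
\begin{equation}
|G(y)|\le CM(\varrho+h^4),\qquad
G'(x)=-M\big(1+O(\varrho+h^2+|x-y|)\big).\label{eq:G}
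\end{equation}
So $G$ has a unique zero $X$ near $y$, and $|X-y|\le C(\varrho+h^4)$. Any two
choices of $y$ differ by $O(h)$ and give the same zero. By the implicit function
theorem, $X$ is a $C^1$ function on the tube.

The polaron sees the disorder through the landscape
\begin{equation}
u(x)=\frac{\ip{W}{f_x}}{h^2\kappa^2}.
\end{equation}
We first work with an arbitrary fixed realization. We assume that, for a
constant $A$ and an interval $\mathcal I\supset[-1,1]$,
\begin{equation}
\sup_n\big(|E_n^0|+|\xi^\theta_n|+|\xi^r_n|\big)\le Ah^{3/2}\kappa^2,\qquad
\sup_{\mathcal I}\big(|u|+|u'|\big)\le A.\label{eq:D}
\end{equation}
Fix also a constant $K_{\max}$. Initial data are called \emph{admissible} if
\begin{equation}
\|\psi\|=1,\qquad\|\psi-\varphi_0\|\le h,\qquad H_{pol}\le K_{\max}\kappa^2,
\qquad Z=0 .
\end{equation}
The last condition says that the twist angles are at rest and in equilibrium
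with the charge, as in the stationary states of \cite{HAA}. The energy $H_{pol}$
may be shared in any way between translation and internal vibrations. From now
on, constants may depend on $A$ and $K_{\max}$, but not on $\mathcal I$.

\begin{lem}\label{lem:shape}
Assume (\ref{eq:D}) and take admissible data. Then $X(0)=O(h)$. As long as
$X(t)\in\mathcal I$, the solution stays in the tube and, for a suitable phase
$\vartheta(t)$,
\begin{gather}
\|\psi-e^{i\vartheta}\varphi_X\|_1+\|q+4f_X\|+\|\dot q\|\le C\kappa,\qquad
H_{tw}\le C\kappa^2,\label{eq:shape}\\
u(X(t))\le K_{\max}+u(X(0))+C(\sqrt\mu+\eps).\label{eq:barrier}
\end{gather}
\end{lem}

\begin{pf}
Lemma~\ref{lem:coercive} gives $\varrho\le C\kappa<h$ at $t=0$, and
$\|\psi-\varphi_0\|\le h$ gives $X(0)=O(h)$. In the tube, $|\psi|^2$, $j$ and
$j^+$ differ from $f_X$ by $O(h)$ in the norm $h\sum|\cdot|$. By (\ref{eq:D}),
therefore, $H_{dis}=\kappa^2u(X)+O(\kappa^2\sqrt h)$. The last two terms of
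(\ref{eq:energy}) are $O(\sqrt\mu\,\kappa^2)$. Conservation of $H$ yields
\[
H_{pol}+H_{tw}+\kappa^2u(X)\le
\kappa^2\big[K_{\max}+u(X(0))+C(\sqrt\mu+\eps)\big].
\]
Together with Lemma~\ref{lem:coercive} and $h^2\le\eps\kappa$, this proves
(\ref{eq:shape}) and (\ref{eq:barrier}) in the tube. In particular
$\varrho\le C\eps h<h/2$, so by continuity the solution cannot leave the tube
while $X\in\mathcal I$.\qed
\end{pf}

\section{Charge transport by kicked polarons}\label{sec:moving}

We measure time by $s=\Omega t$ and define the momentum
\begin{equation}
P=\delta\,\IM\ip{\psi}{\nabla_0\psi}-\tfrac14\ip{\dot q}{\nabla_0q},\qquad
p=\frac{P}{\kappa\sqrt M}.\label{eq:P}
\end{equation}
A kicked polaron is given, for example, by $Z=0$ and
\[
\psi_n=\frac{e^{i\lambda_e\kappa x_n}\varphi(x_n)}{\|\varphi_0\|},\qquad
q=-4|\psi|^2,\qquad\dot q=4\lambda_r\kappa f'_0 .
\]
These data are admissible if $\lambda_e^2+\frac8{15}\lambda_r^2<K_{\max}$, and
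$p(0)=(\delta\lambda_e+\frac{16}{15}\lambda_r)/\sqrt M+o(1)$ as $\eps\to0$. For
$\lambda_e=0$ this is a purely radial kick as in \cite{HAA}, with the
translation mode in the role of the pinning mode. It gives $p(0)$ of order one
when $\tau=O(h^2)$.

\begin{thm}\label{thm:newton}
Assume (\ref{eq:D}) and take admissible data. As long as $X\in\mathcal I$ and
$0\le s\le1/\eps$, we have $|p|\le C$ and
\begin{equation}
\frac{dX}{ds}=p+O(\eps),\qquad
\frac{dp}{ds}=-u'(X)-\mu F(s)+O(\eps),\label{eq:newton}
\end{equation}
where
\begin{gather}
F(s)=\int_0^s\Gamma\big(X(s)-X(s')\big)\cos(s-s')\,dX(s'),\label{eq:F}\\
\Gamma(x)=\int f'(y)f'(y+x)\,dy .\nonumber
\end{gather}
\end{thm}

The memory term $F$ is the force exerted by the twist wake. For uniform motion
with kinetic energy $K=p^2/2$ it tends to the stopping power
\begin{equation}
\Phi(K)=\int_0^\infty\Gamma(y)\cos(\nu y)\,dy=\frac{\nu^2}{2}\hat f(\nu)^2,
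\qquad\nu=\frac1{\sqrt{2K}}.\label{eq:Phi}
\end{equation}
This has the form expected from the Cherenkov picture \cite{Lakhno}. The
function $\Phi$ is positive for $K>0$ and, with $\Phi(0)=0$, Lipschitz on
$[0,\infty)$.

\medskip\noindent\underline{Ordered case}

Without disorder, (\ref{eq:D}) holds with $\mathcal I=\mathbb R$, and the
polaron keeps its shape for all times. Nevertheless it cannot keep its speed.
The following bound does not require $\mu$ to be small, and it also holds with
disorder.

\begin{prop}\label{prop:ordered}
Under the assumptions of Theorem~\ref{thm:newton}, for every $\zeta>0$ there is
a constant $C_\zeta$ such that, if $dX/ds\ge\zeta$ on $[0,s]$, then
$X(s)-X(0)\le C_\zeta/\mu$.
\end{prop}

Thus, if $\eps/\mu$ is small enough, the speed in the ordered chain drops below
$\zeta$ after at most $C_\zeta/\mu$ polaron widths.

\medskip\noindent\underline{Static disorder}

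Now let the disorder be random. The standard deviation of $u(x)$ is
asymptotically
\[
\sigma=\frac{\Delta W}{\sqrt3\,h^{3/2}\kappa^2}.
\]
We consider any sequence of parameter values and disorder laws along which
\begin{equation}
\mu\to0,\qquad\frac{\eps}{\mu}\to0,\qquad
\sigma\sqrt{2\ln(1/\mu)}\to u_*\in[0,\infty).\label{eq:limit}
\end{equation}
The number $u_*$ will be the height of the largest barriers on a stretch of
length of order $1/\mu$.

Choose an observation time $S$ with $\mu S\to\infty$ and $\eps S\to0$. It is
much longer than the time needed to cross such a stretch. The \emph{one-way
flight} is the maximal interval $[0,s_*)\subset[0,S)$ on which the solution is
in the tube and $dX/ds>0$. The \emph{range} $X_*$ is the supremum of $X$ during
this flight.

\begin{thm}\label{thm:range}
Assume (\ref{eq:limit}). Take admissible data, which may depend on the disorder,
with $p(0)\to p_0>0$. Let $K(Y)$ solve
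\[
\frac{dK}{dY}=-\Phi(K),\qquad K(0)=K_0=p_0^2/2 .
\]
The following limits hold in probability.

(a) For each fixed $Y_1$, uniformly over the part of the one-way flight with
$\mu X\le Y_1$, the bounds (\ref{eq:shape}) hold and
\[
\frac12\Big(\frac{dX}{ds}\Big)^2+u(X)=K(\mu X)+o(1).
\]

(b) The range satisfies
\begin{equation}
\mu X_*\to Y_*=\int_{u_*}^{K_0}\frac{dK}{\Phi(K)} ,\label{eq:Y}
\end{equation}
where $Y_*=0$ if $u_*\ge K_0$ and $Y_*=\infty$ if $u_*=0$.

(c) Let $u_*>0$ and $m>\max\{1,(K_{\max}/u_*)^2\}$. With probability tending to
one, (\ref{eq:shape}) and $|X(t)|\le\mu^{-m}$ hold for all $t\in\mathbb R$.
\end{thm}

To return to the units of \cite{HAA}, let $v$ be the velocity in base pairs per
unit time, so that $dX/ds=hv/\Omega$. One unit of $K$ or $u$ is the energy
$h^2\kappa^2$. The kinetic energy is then $m_*v^2/2$ with $m_*=Mh^4$. For
$0<u_*<K_0$, Eq.~(\ref{eq:Y}) says that a polaron with initial velocity $v_0$
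covers
\begin{equation}
N_*=(1+o(1))\,\frac{m_*}{2\alpha^2b^2Vv_1^2}
\int_{v_c}^{v_0}v^5\sinh^2\!\Big(\frac{v_1}{v}\Big)\,dv\label{eq:range}
\end{equation}
base pairs, where
\begin{equation}
m_*=\frac{\tau^2}{2}+\frac{k^8}{240},\qquad v_1=\frac{2\pi\Omega}{k^2},\qquad
\frac{m_*v_c^2}{2}=k\,\Delta W\sqrt{\frac{\ln(1/\mu)}{6}} .
\end{equation}
For $v_0\gg v_1,v_c$ the expression in (\ref{eq:range}) is close to
$m_*v_0^4/(8\alpha^2b^2V)$. The range then grows only as the square of the
kinetic energy. The barrier argument behind part (c), which ignores the wake,
would allow a distance exponential in this square.

The theorem also determines the critical disorder. Consider a molecule of
$N=Y/(\mu h)$ base pairs with $Y>0$ fixed. The probability that the one-way
flight crosses it tends to one if $u_*<K(Y)$, and to zero if $u_*>K(Y)$. For
on-site energies uniform in $[-\Delta E,\Delta E]$ and no structural disorder,
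the threshold is
\begin{equation}
\Delta E_{crit}(N)=(1+o(1))\,
\frac{3\,m_*v_N^2}{k\sqrt{2\ln(hN)}},\label{eq:crit}
\end{equation}
where $v_N=(\Omega/h)\sqrt{2K(Y)}$ is the velocity left after $N$ base pairs of
the ordered chain. The critical disorder therefore depends on the length of the
molecule, and it decreases to zero as $Y$ grows.

\medskip\noindent\underline{Random helix geometry}

Diagonal and structural disorder enter (\ref{eq:range}) only through the
variance of (\ref{eq:W}). Static deviations $\Delta\theta_n$ and $\Delta r_n$ of
the angles and radii give $\xi^\theta_n=\alpha b\,\Delta\theta_n$ and
$\xi^r_n=\alpha a\,\Delta r_n$. Their effect on the transfer integrals thus
carries the small factor $\alpha$. This agrees qualitatively with the weak
influence of structural disorder reported in \cite{HAA}. A shift of the on-site
energy caused by $\Delta r_n$ can be included in $E_n^0$, since the entries of a
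triple need not be independent.

\section{Momentum and wake analysis}\label{sec:wake}

In Sections~\ref{sub:momentum} and \ref{sub:twist} we assume (\ref{eq:D}) and
$X\in\mathcal I$. We write $\psi=e^{i\vartheta}(\varphi_X+w)$ and
$q=-4f_X+\tilde q$. By Lemma~\ref{lem:shape} and (\ref{eq:small}),
\begin{gather}
\|w\|_1+\|\tilde q\|+\|\dot q\|\le C\kappa,\qquad
\|\nabla_0q+4f'_X\|\le C\eps,\nonumber\\
\|j-f_X\|+\|j^+-f_X\|\le Ch,\qquad\|z\|\le C\sqrt\mu\,\kappa^2,\label{eq:bounds}\\
\|B\|\le\|e\|_\infty+\|g\|_\infty\le C\kappa^2h^{-1/2}.\nonumber
\end{gather}

\subsection{The momentum balance}\label{sub:momentum}

\begin{lem}\label{lem:momentum}
We have $|p|\le C$ and
\[
\frac{dX}{ds}=p+O(\eps),\qquad
\frac{dp}{ds}=-u'(X)+\kappa^{-2}\ip{z}{f'_X}+O(\eps).
\]
\end{lem}

\begin{pf}
\emph{Velocity.} Denote the two terms of (\ref{eq:P}) by $P_e$ and $P_r$. With
$\Pi=\IM(\bar\psi^-\nabla\psi)$ we have $P_e=\delta h\sum\Pi_n$. Since
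$\varphi$ is real,
\[
|\Pi|\le\varphi_X^-|\nabla w|+|w^-|\,|\nabla\varphi_X|+|w^-|\,|\nabla w| .
\]
It follows that $h\sum|\Pi_n|\le C\kappa$, and hence $|p|\le C$. It also follows
that
\[
h\sum_n|1-\nabla\chi_X|_n\,|\Pi_n|\le C(h^2\kappa+\kappa^2).
\]
Equation (\ref{eq:psi}) and a summation by parts give
\[
\frac{\delta^2}{2}\ip{\chi_X}{\partial_t|\psi|^2}
=\delta\ip{(1-h^2g/2)\nabla\chi_X}{\Pi}=P_e+O(\delta\kappa\eps).
\]
By (\ref{eq:bounds}), $\ip{\dot q}{f'_X}=P_r+O(\kappa\eps)$. Differentiating
$G(X)=0$ in time and using (\ref{eq:G}), we get
\[
M(1+O(\eps))\dot X=P+O(\sqrt M\kappa\eps).
\]
As $s=\kappa t/\sqrt M$, this is the first equation.

\emph{Force.} The operator $\nabla_0$ is antisymmetric and commutes with
$\Delta_h$. Equations (\ref{eq:psi}) and (\ref{eq:q}) therefore give
\begin{align*}
\dot P_e&=-\ip{\nabla q}{j}+2\RE\ip{B\psi}{\nabla_0\psi},\\
\dot P_r&=\tfrac12\ip{\nabla q}{|\psi|^2+|\psi^-|^2}+\beta\ip{j+j^+}{\nabla_0q}.
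\end{align*}
Their sum is the exact identity
\begin{equation}
\dot P=\frac{h^2}{2}\ip{\nabla q}{|\nabla\psi|^2}
+\beta\ip{j+j^+}{\nabla_0q}+2\RE\ip{B\psi}{\nabla_0\psi}.\label{eq:balance}
\end{equation}

The first term is the force due to discreteness. Put
$\Xi=|\nabla\psi|^2-|\nabla\varphi_X|^2=2\nabla\varphi_X\RE\nabla w+|\nabla w|^2$.
Then
\begin{align*}
\ip{\nabla f_X}{|\nabla\varphi_X|^2}&=O(h^\infty),&
\ip{\nabla f_X}{\Xi}&=O(\kappa),\\
\ip{\nabla\tilde q}{|\nabla\varphi_X|^2}&=O(\kappa),&
\ip{\nabla\tilde q}{\Xi}&=O(\kappa^2h^{-1}+\kappa^3h^{-3/2}).
\end{align*}
The first sum samples an odd function of $x_n-h/2-X$. The third is estimated by
summation by parts. The fourth uses $\|\nabla\tilde q\|\le C\kappa/h$ and
$\|\nabla\tilde q\|_\infty\le C\kappa h^{-3/2}$. So the first term of
(\ref{eq:balance}) is $O(h^2\kappa+h\kappa^2)=O(\eps\kappa^2)$.

By (\ref{eq:bounds}) and $\ip{f_X}{f'_X}=O(h^\infty)$, the second term is
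$O(\beta\eps)=O(\eps\kappa^2)$.

In the third term, replacing $\psi$ by $\varphi_X$ costs $O(\kappa\|B\|)$.
Replacing shifted values of $\varphi_X$ by unshifted ones, and
$\nabla_0\varphi_X$ by $\varphi'_X$, costs
$O(h\|e\|_\infty+h\|g\|_\infty)$. Both errors are $O(\eps\kappa^2)$, and what
remains is $\ip{e+g}{f'_X}$. Its static part is
\[
h^{-2}\ip{W}{f'_X}+O(\kappa^2\sqrt h)=-\kappa^2u'(X)+O(\eps\kappa^2).
\]
The part $\beta\ip{q+q^-}{f'_X}$ is $O(\beta\eps)$, again by parity. The last
part is $\ip{z}{f'_X}$. Since $dp/ds=\dot P/\kappa^2$, the lemma follows.\qed
\end{pf}

\subsection{The linear twist system}\label{sub:twist}

Equation (\ref{eq:z}) reads $dZ/ds=-iZ+\gamma\,dj/ds$, and $Z(0)=0$. Hence
\[
Z(s)=\gamma\Big[j(s)-e^{-is}j(0)-i\int_0^se^{-i(s-s')}j(s')\,ds'\Big].
\]
We replace $j$ by $f_X$ using (\ref{eq:bounds}) and integrate by parts. This
gives
\begin{equation}
Z(s)=-\gamma\int_0^se^{-i(s-s')}f'_{X(s')}\,dX(s')+O\big(\gamma h(1+s)\big),
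\label{eq:Z}
\end{equation}
with the error measured in $\|\cdot\|$. For $s\le1/\eps$ we have
$h(1+s)\le\eps$.

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:newton}.}
We have $z=\RE Z-\gamma j$ and $\ip{j}{f'_X}=O(h)$. Also
$\ip{f'_x}{f'_y}=\Gamma(x-y)+O(h^\infty)$ uniformly in $x$ and $y$. So
(\ref{eq:Z}) gives $\ip{z}{f'_X}=-\gamma F(s)+O(\gamma\eps)$. Insert this in
Lemma~\ref{lem:momentum} and recall that $\gamma=\mu\kappa^2$.\qed

\medskip\noindent\textbf{Proof of Proposition~\ref{prop:ordered}.}
Let $\ell=X(s)-X(0)$, which we may assume to exceed $2$. Let $s(y)$ be the
inverse function of $X$. There is a constant $C_1$ with
$1/C_1\le s'(y)\le1/\zeta$, and $\ell\le C_1/\eps$. Put
$\omega(y)=\Theta(y)e^{is(y)}$. Here $\Theta$ vanishes outside $[X(0),X(s)]$,
equals one on $[X(0)+1,X(s)-1]$, and is linear in between. Let
$d\mathfrak m=|\hat\omega(\nu)|^2d\nu/2\pi$.

By (\ref{eq:Z}), the sequence $Z/\gamma$ equals $-e^{-is}(f'*\omega)(x_n)$ up to
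an error of norm $O(1)$. Moreover $\|Z/\gamma\|^2=2H_{tw}/\gamma\le C/\mu$.
Passing from the lattice norm to the integral costs $O(h^\infty\ell^2)$. Thus
\begin{equation}
\int\nu^2\hat f(\nu)^2\,d\mathfrak m\le C/\mu .\label{eq:wake}
\end{equation}
By Plancherel's identity,
\[
\int d\mathfrak m\le\ell,\qquad
\int\nu\,d\mathfrak m=\int\Theta^2s'\ge\frac{\ell-2}{C_1},\qquad
\int\nu^2d\mathfrak m\le\frac{\ell}{\zeta^2}+2 .
\]
Take $\nu_1=1/(3C_1)$ and $\nu_2=3C_1/\zeta^2$, and integrate the inequality
\[
\nu\le\nu_1+\nu^2/\nu_2+\nu_2\mathbf 1_{[\nu_1,\nu_2]}(\nu).
\]
This gives $\nu_2\,\mathfrak m([\nu_1,\nu_2])\ge\ell/(3C_1)-C$. Since
$\nu^2\hat f^2$ has a positive minimum on $[\nu_1,\nu_2]$, the claim follows
from (\ref{eq:wake}).\qed

\subsection{The random landscape}

\begin{lem}\label{lem:landscape}
Assume (\ref{eq:limit}), put $\Lambda=1/\mu$, and fix $m\ge1$ and
$y_1<y_2$. With probability tending to one, on the interval
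$[y_1\Lambda^m,y_2\Lambda^m]$,

(i) $\max|u'|\le C$ and $\max|u|\le\sqrt m\,u_*+o(1)$;

(ii) $\max u\ge\sqrt m\,u_*-o(1)$;

(iii) the average of $u^2+u'^2$ is $o(1)$.
\end{lem}

\begin{pf}
We may assume $\sigma>0$. The variable $u(x)$ is a sum of independent centered
terms $W_nf(x_n-x)/(h\kappa^2)$. Its variance is $\sigma^2(1+o(1))$, and the
terms are bounded by $C\sigma\sqrt h\,f(x_n-x)$. The same bound holds for the
terms of $u'$ and $u''$. Since $\sigma\to0$, Markov's inequality proves (iii).

Hoeffding's lemma bounds the moment generating functions of $u'(x)$ and $u''(x)$
by $e^{C\lambda^2\sigma^2}$. On a unit interval,
$\max|u'|\le\int(|u'|+|u''|)$. By Jensen's inequality this maximum exceeds
$\lambda\sigma$ with probability at most $2e^{-c\lambda^2}$. A union bound gives
$\max|u'|\le C\sigma\sqrt{\ln\Lambda}\le C$ on the whole interval.

We have $\Lambda\le1/\eps\le h^{-1/2}$, so $h\ln\Lambda\to0$. Bernstein's
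inequality then gives
\[
\mathbb P(|u(x)|>\lambda\sigma)\le2e^{-\lambda^2/(2+o(1))}
\quad\text{for }\lambda=O(\sqrt{\ln\Lambda}).
\]
Take a union bound over a grid of fixed spacing $\eta$ and use the bound on
$u'$. This shows $\max|u|\le(1+\eta)\sigma\sqrt{2m\ln\Lambda}+C\eta$. Letting
$\eta\to0$ proves (i).

For (ii) we use Kolmogorov's lower exponential bound
\cite[Theorem~5.2.2]{Stout}. It states that for every $\eta>0$ there are
$\lambda_0,c_0>0$ with the following property. A sum of independent centered
variables bounded by $b_0$, with total variance $\sigma_0^2$, exceeds
$\lambda\sigma_0$ with probability at least $e^{-(1+\eta)\lambda^2/2}$ whenever
$\lambda\ge\lambda_0$ and $\lambda b_0\le c_0\sigma_0$.

Let $\ell=m\ln\Lambda$, and choose at least $c\Lambda^m/\ell$ points of the
interval at mutual distances at least $3\ell$. At each point $x$, truncate the
sum defining $u(x)$ to $|x_n-x|\le\ell$. The truncated sums are independent.
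Each remainder has variance $O(\sigma^2\Lambda^{-4m})$, so with probability
tending to one all remainders are below $\sigma$ in modulus. For
$\lambda=(1-\eta)\sqrt{2m\ln\Lambda}$, each truncated sum exceeds
$\lambda\sigma(1-o(1))$ with probability at least $\Lambda^{-(1-\eta)m}$. Since
$\Lambda^{\eta m}/\ell\to\infty$, at least one of them does so with probability
tending to one.\qed
\end{pf}

\subsection{The stopping law}

We now prove Theorem~\ref{thm:range}. The first condition in (\ref{eq:D}) holds
because $\sigma$ is bounded. By Lemma~\ref{lem:landscape}, the second holds with
probability tending to one on each interval used below. Also $u(X(0))\to0$ in
probability, because $u(0)\to0$ and $X(0)=O(h)$.

\medskip\noindent\textbf{Part (a).}
Take $\mathcal I=[-1,(Y_1+1)/\mu]$. Lemma~\ref{lem:shape} gives
(\ref{eq:shape}). During the one-way flight we use the position $x=X(s)$ as the
variable, with inverse $s(x)$. Then (\ref{eq:F}) becomes
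\[
F(x)=\int_{X(0)}^x\Gamma(x-y)\cos\big(s(x)-s(y)\big)\,dy,\qquad
|F|\le\int|\Gamma| .
\]
Let $\mathcal K=p^2/2+u(X)$. By (\ref{eq:newton}),
$d\mathcal K/ds=-\mu F\,dX/ds+O(\eps)$. Since $\eps S\to0$, we have uniformly
\begin{equation}
\mathcal K(x)=K_0-\mu\int_{X(0)}^xF(y)\,dy+o(1).\label{eq:K}
\end{equation}

Put $K_1=K(Y_1)/2>0$. Consider the initial part of the flight on which
$\mathcal K\ge K_1$ and $\mu x\le Y_1$. Fix $\ell\ge1$ and $0<\eta<K_1/2$. Call
$x$ \emph{quiet} if $x-\ell\ge X(0)$ and $|u|\le\eta$ on $[x-\ell,x]$. We have
\[
\max_{[x-\ell,x]}u^2\le\int_{x-\ell}^x(2u^2+u'^2).
\]
By Lemma~\ref{lem:landscape}(iii), the points that are not quiet therefore have
total length $o(1/\mu)$.

Let $x$ be quiet and $y\in[x-\ell,x]$. By (\ref{eq:K}),
$\mathcal K(y)=\mathcal K(x)+o(1)$, and so $p(y)^2=2\mathcal K(x)+O(\eta)+o(1)$.
Since $p\ge-C\eps$ during the flight, $p(y)$ is the positive root. Consequently
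\[
s(x)-s(y)=(x-y)\Big(\frac1{\sqrt{2\mathcal K(x)}}+O(\eta)+o(1)\Big).
\]
Comparing with (\ref{eq:Phi}), we obtain
\[
|F(x)-\Phi(\mathcal K(x))|\le C\eta+2\int_\ell^\infty|\Gamma|+o(1),
\]
where $C$ does not depend on $\ell$ or $\eta$. At the remaining points $F$ and
$\Phi$ are bounded. We take the limit (\ref{eq:limit}) first, and then let
$\eta\to0$ and $\ell\to\infty$. Equation (\ref{eq:K}) becomes
\[
\mathcal K(x)=K_0-\mu\int_{X(0)}^x\Phi(\mathcal K(y))\,dy+o(1).
\]
Since $\Phi$ is Lipschitz, Gronwall's inequality gives
$\mathcal K(x)=K(\mu x)+o(1)$. This is at least $2K_1-o(1)$, so the restriction
$\mathcal K\ge K_1$ is never reached and can be dropped. As
$dX/ds=p+O(\eps)$, part (a) follows.

\medskip\noindent\textbf{Part (b).}
The function $K(Y)$ decreases strictly to zero, and $K(Y)>u_*$ exactly when
$Y<Y_*$.

Let $0<Y<Y_*$. By part (a) and Lemma~\ref{lem:landscape}(i), as long as
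$\mu X\le Y$ we have
\[
\tfrac12(dX/ds)^2\ge K(Y)-u_*-o(1).
\]
So the speed stays above a positive constant, and the polaron reaches $Y/\mu$ in
a time $O(1/\mu)=o(S)$. It stays in the tube by Lemma~\ref{lem:shape}. Hence
$\mu X_*\ge Y$.

Now let $Y_*<Y<Y'$. By Lemma~\ref{lem:landscape}(ii), there is a point
$x\in[Y/\mu,Y'/\mu]$ with $u(x)\ge u_*-o(1)$. If the flight passed this point,
part (a) would give $u(x)\le K(Y)+o(1)$. This contradicts $K(Y)<u_*$. Hence
$\mu X_*\le Y'$, and (\ref{eq:Y}) follows.

\medskip\noindent\textbf{Part (c).}
Take $\mathcal I=[-\Lambda^m,\Lambda^m]$. By Lemma~\ref{lem:landscape}(ii), each
of the intervals $[-\Lambda^m,-\Lambda^m/2]$ and $[\Lambda^m/2,\Lambda^m]$
contains a point where $u\ge\sqrt m\,u_*-o(1)$. Since $\sqrt m\,u_*>K_{\max}$,
inequality (\ref{eq:barrier}) prevents $X$ from reaching either point. So $X$
never leaves $\mathcal I$, and Lemma~\ref{lem:shape} applies for all times.\qed

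\section{Summary}

We have derived the motion of broad polarons in the helical DNA model directly
from its lattice equations. In the regime considered, the nearly uniform motion
of the kind found in \cite{HAA} is the first stage of a slow deceleration. The
polaron keeps its shape, transfers its kinetic energy to the twist angles at the
rate (\ref{eq:Phi}), and is stopped by one of the rare high barriers of the
disorder. Equation (\ref{eq:range}) gives its range. Equation (\ref{eq:crit})
gives the critical disorder in terms of the kick, the couplings and the length
of the molecule. Neither formula contains a fitted constant.

The results have three limitations. First, they are asymptotic. The values
$k=1$, $\tau=0.2589$ and $\Omega=0.0842$ quoted in \cite{HAA} give
$\eps\approx1.3$, so we make no quantitative comparison with the threshold
computed there. Second, Theorem~\ref{thm:range}(b) locates the end of the
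one-way flight, but does not decide whether the polaron turns back there or
stalls until the observation time. For the later motion we have proved only the
confinement bound (c). Third, the friction comes from the soft twist mode.
Emission into the fast radial mode is absorbed in our error terms, and we do not
resolve it.

\end{document}
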